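\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath}
\allowdisplaybreaks
\newcommand{\ep}{\varepsilon}
\newcommand{\cD}{{\cal D}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\aw}[1]{\left\{ #1\right\}}

\begin{document}

\title{Scalar-Composite Model in $6-2\ep$ Dimensions\\
at Next-to-Next-to-Leading Order in $1/N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the induced coupling constant of the scalar-composite model in
$6-2\ep$ dimensions through next-to-next-to-leading order in $1/N$ and to all
orders in $\ep$. The new ingredient is a closed expression for the slope of the
$\beta$ function at order $1/N^2$ in arbitrary dimension. It fixes the $1/N^2$
term of the minimally subtracted $\beta$ function at every loop order, and it
reproduces the known four-loop result. The loop series of this term has radius
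of convergence $1/2$, against $5/2$ at order $1/N$, because the slope has a pole
in five dimensions. We trace the pole to mixing with a four-scalar operator,
confirm its residue independently, and obtain the resulting five-dimensional
scaling dimensions at order $1/N$.
\end{abstract}
\maketitle

\section{Introduction}

A field without a kinetic term can acquire one from the loops of its
constituents. This mechanism underlies the Nambu--Jona-Lasinio model \cite{NJL}
and its many descendants. It can be described within a renormalizable theory by
the compositeness condition $Z_3=0$ on the field concerned \cite{CC}.
Akama and Hattori \cite{AH} applied this condition to a scalar made of two
$N$-component scalars in $d=6-2\ep$ dimensions. They found the scale-independent
coupling constant
\begin{equation}
 g^2=\frac{6(4\pi)^3\ep}{N+2}. \label{AHresult}
\end{equation}
Their calculation is of next-to-leading order in $1/N$ and retains the strongest
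pole in $\ep$ of each diagram. Scale independence itself is known to hold to all
orders, since $Z_3=0$ places the theory at a fixed point \cite{Scale}. What
remains to be found is the value of $g$.

The same fixed point has been studied under other names. It is the antichiral
fixed point of the O$(2N)\times$O(2) model \cite{PRV}, whose six-dimensional
form was renormalized to three loops in Ref.~\cite{GS}, following the treatment
of the O$(N)$ model in Ref.~\cite{FGK}. The closest earlier work is that of
Gracey, Manashov, Moch and Shumilov \cite{GMMS}. They give the dimensions of both
fields at order $1/N^3$, those of several composite operators, and the $\beta$
function and fixed-point coupling at four loops. Cubic theories have also been
renormalized at five and six loops \cite{five}.

To obtain $g$ to all orders in $\ep$ one needs the slope of the $\beta$ function
for arbitrary $d$. Slopes of this kind are known at order $1/N^2$ for
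four-dimensional scalar and Yukawa theories \cite{BGK,Yuk,MS}. The
six-dimensional slope is not among the large-$N$ exponents that
Ref.~\cite{GMMS} lists in its comparison with perturbation theory, and we know of
no calculation of it at order $1/N^2$. We calculate it here. The result is
Eq.~(\ref{omega2}), and the formula that replaces Eq.~(\ref{AHresult}) is
Eq.~(\ref{gNNLO}). All statements concern the coefficients of the $1/N$
expansion. We make no claim about the nonperturbative existence of the model.

Section II relates the compositeness condition to the slope. Section III sets up
the $1/N$ expansion and treats the next-to-leading order. Section IV contains the
next-to-next-to-leading order and its consequences, and Sec.~V concludes. The
diagrams are evaluated in two appendices.

\section{Scalar-composite model in $6-2\ep$ dimensions}

\subsection{Renormalizable three-scalar model}

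We start from the Euclidean Lagrangian
\begin{equation}
 {\cal L}=Z_2\sum_{i=1}^2|\partial\chi^i|^2+Z_3|\partial\phi|^2
 +Z_1g\mu^\ep(\phi\,\chi^1\chi^2+{\rm h.c.})+\text{mass terms}, \label{Lag}
\end{equation}
where $\phi$ is complex and each $\chi^i$ has $N$ complex components. We use
minimal subtraction, so the masses do not enter $Z_{1,2,3}$ and can be dropped.
The substitution $\chi^{1,2}_a=(\varphi_a\pm i\varphi_{N+a})/\sqrt2$ gives
$\chi^1\chi^2=\frac12\sum_{a=1}^{2N}\varphi_a^2$. The symmetry is therefore
O$(2N)\times$U(1), and the $N$ of Ref.~\cite{GMMS} is our $2N$. Throughout,
\begin{equation}
 h=\frac d2,\qquad n=h-2=1-\ep,\qquad K=\frac{Ng^2}{6(4\pi)^3}.
\end{equation}
The renormalization group functions are
$\gamma_\chi=\frac12\mu\partial_\mu\ln Z_2$,
$\gamma_\phi=\frac12\mu\partial_\mu\ln Z_3$ and
\begin{equation}
 \beta_g=g\,[-\ep+f(K)],\qquad
 f(K)=K+\frac{f_1(K)}N+\frac{f_2(K)}{N^2}+\cdots .
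\end{equation}
The functions $f$, $\gamma_\chi$ and $\gamma_\phi$ do not depend on $\ep$. At one
loop $f=(1+2/N)K$ and $\gamma_\phi=K$ \cite{AH}.

\subsection{Compositeness condition}

When $Z_3=0$ the field $\phi$ is auxiliary, and eliminating it leaves the
four-scalar interaction $|\chi^1\chi^2|^2$ of the composite model. Integrating the
definition of $\gamma_\phi$, we have
\begin{equation}
 \ln Z_3=\int_0^K\frac{\gamma_\phi(x)\,dx}{x\,[f(x)-\ep]} .
\end{equation}
Let $K_*$ be the root of $f(K_*)=\ep$, and define the slope
\begin{equation}
 \omega=K_*f'(K_*)=\ep+\frac{\omega_1(\ep)}N+\frac{\omega_2(\ep)}{N^2}+\cdots .
 \label{omegadef}
\end{equation}
Near the root $Z_3\propto(K_*-K)^{\gamma_\phi/\omega}$, and the exponent is
$1+O(1/N)$. The compositeness condition thus means $K=K_*$, as in
Ref.~\cite{Scale}. Differentiating $f(K_*)=\ep$ gives $d\ln K_*/d\ep=1/\omega$.
The one-loop term fixes the integration constant, so that
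\begin{equation}
 g^2=\frac{6(4\pi)^3\ep}{N+2}\,
 \exp\int_0^\ep dx\left[\frac1{\omega(x)}-\frac1x\right]. \label{gexact}
\end{equation}
Equation (\ref{AHresult}) is the approximation $\omega=\ep$. The number
$d+2\omega=6+O(1/N)$ is the scaling dimension of $|\partial\phi|^2$. It does not
depend on the scheme, and we can calculate it directly at the fixed point.

\section{Next-to-leading order in $1/N$}

\subsection{Self-consistency equations}

We use the method of Vasil'ev, Pis'mak and Honkonen \cite{VPH}, with $g$ absorbed
into $\phi$ and with generic $d$. At the fixed point the full propagators are
powers, $D_\chi\propto(x^2)^{-\Delta_\chi}$ and
$D_\phi\propto(x^2)^{-\Delta_\phi}$, where
\begin{equation}
 \Delta_\chi=n+1+\gamma,\qquad \Delta_\phi=2-2\gamma-\kappa,\qquad
 \gamma=\frac{\gamma_1}N+\frac{\gamma_2}{N^2}+\cdots .
\end{equation}
The self-energies are derivatives of the sum of two-particle-irreducible vacuum
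diagrams. Along a $\chi$ loop the fields $\phi$ and $\phi^*$ alternate. A loop
with $2k$ vertices has weight $N/k$, and each $\phi$ line is of order $1/N$. A
diagram is therefore of order $\prod_{\rm loops}N^{1-k}$. The only diagram of
order $1/N$ contains a self-energy insertion and is excluded. Through order
$1/N^2$ the sum is
\begin{equation}
 N\,(\text{sunset})+\frac N3\,(\text{hexagon})+\frac{N^2}2\,(\text{cube}).
 \label{vac}
\end{equation}
The sunset is a two-vertex loop with one $\phi$ line. The hexagon is a loop
$123456$ with $\phi$ lines $14$, $25$, $36$. The cube consists of the loops $1234$
and $1'2'3'4'$ with $\phi$ lines $11',\dots,44'$. The last two are smaller than
the first by $1/N^2$. Up to that relative order, and for $x\ne0$,
\begin{equation}
 D_\chi^{-1}(x)=-D_\chi(x)D_\phi(x),\qquad D_\phi^{-1}(x)=-ND_\chi(x)^2,
 \label{SD}
\end{equation}
where the left-hand sides are inverse kernels.

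All our results are expressed by four functions of $n$,
\begin{align}
 G&=\frac{\Gamma(1+n)^3\,\Gamma(1-n)}{\Gamma(1+2n)},\qquad
 R=\psi'(1+n)-\psi'(1),\nonumber\\
 \Psi&=\psi(1+2n)+\psi(1-n)-\psi(1+n)-\psi(1),\label{fns}\\
 \Omega&=\Psi^2+\psi'(1+2n)-\psi'(1-n)-\psi'(1+n)+\psi'(1).\nonumber
\end{align}
We take the field dimensions from the literature. In our notation they are
(Ref.~\cite{PRV} and Eqs.~(17)--(22) of Ref.~\cite{GMMS})
\begin{align}
 \gamma_1&=\frac{n^2(2n+1)}{(n+1)(n+2)\,G},\qquad
 \gamma_2=\gamma_1^2\left[2\Psi-1+\frac4n+\frac2{2n+1}+\frac1{n+1}
 +\frac1{n+2}\right],\label{gam}\\
 \kappa&=-\frac{2\gamma_1^2}{N^2}\,\frac{(n+1)(n+2)^2}{n^3}\,
 [1+4(2n+1)(1-n)]+O(N^{-3}).\label{kap}
\end{align}

Slightly away from the fixed point the propagators acquire factors
$1+r_\chi(x^2)^{-\omega}$ and $1+r_\phi(x^2)^{-\omega}$. By Fourier
transformation, the inverse of a propagator of dimension $\Delta$ then acquires
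the factor $1-z\,r\,(x^2)^{-\omega}$, where
\begin{equation}
 z=\frac{\Gamma(\Delta)\Gamma(\Delta-h)\Gamma(h-\Delta-\omega)
 \Gamma(2h-\Delta+\omega)}
 {\Gamma(h-\Delta)\Gamma(2h-\Delta)\Gamma(\Delta+\omega)\Gamma(\Delta-h-\omega)}.
\end{equation}
The linearized equations (\ref{SD}) are $-z_\chi r_\chi=r_\chi+r_\phi$ and
$-z_\phi r_\phi=2r_\chi$. They have a nonzero solution when
\begin{equation}
 z_\phi\,(1+z_\chi)=2. \label{BS}
\end{equation}
We write
\begin{equation}
 \omega=\ep-2\gamma-\kappa+\delta . \label{deltadef}
\end{equation}
Up to relative order $1/N^2$ we then have
\begin{align}
 z_\phi&=\frac{\Gamma(2-2\gamma)\Gamma(-n-2\gamma)\Gamma(n+3+\delta)
 \Gamma(2n-1+4\gamma-\delta)}
 {\Gamma(n+2\gamma)\Gamma(2n+2+2\gamma)\Gamma(-1-\delta)
 \Gamma(3-n-4\gamma+\delta)},\nonumber\\
 z_\chi&=\frac{\Gamma(n+1+\gamma)\Gamma(\gamma-1)\Gamma(4-3\gamma+\delta)
 \Gamma(n+\gamma-\delta)}
 {\Gamma(1-\gamma)\Gamma(n+3-\gamma)\Gamma(n-2+3\gamma-\delta)
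 \Gamma(2-\gamma+\delta)}. \label{zz}
\end{align}
Thus $z_\phi=O(\delta)$ and $z_\chi=O(N)$. In particular $r_\chi/r_\phi=O(1/N)$.

\subsection{The composite model in the next-to-leading order}

To lowest order, Eqs.~(\ref{BS}) and (\ref{zz}) give $\delta=L\gamma$, and hence
\begin{equation}
 \omega_1=(L-2)\gamma_1,\qquad L=\tfrac23\,n(4n^2-1). \label{omega1}
\end{equation}
Since $\gamma_1=\ep-\frac{11}6\ep^2-\frac{13}{36}\ep^3+\cdots$, we have
$\omega_1=-\frac{22}3\ep^2+\cdots$. Equation (\ref{gexact}) then multiplies
Eq.~(\ref{AHresult}) by $1+22\ep/(3N)+\cdots$. The singularity of $\omega_1$
nearest to the origin is the pole of $\Gamma(1+2n)$ at $\ep=5/2$.

\section{Next-to-next-to-leading order in $1/N$}

\subsection{Slope of the $\beta$ function}

At order $1/N^2$ there are two contributions to $\delta$. The first comes from
expanding the Gamma functions in Eq.~(\ref{zz}) one step further. The solution of
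Eq.~(\ref{BS}) becomes $L\gamma(1+Q\gamma)$, where
\begin{align}
 Q={}&(L-2)\Psi+\frac{17}3+\frac2{2n+1}+\frac4{2n-1}+\frac3{n-2}
 -\frac1{n+1}-\frac1{n+2}\nonumber\\
 &-L\left[\frac{11}6+\frac1{2n}+\frac1{2n-1}+\frac1{n+1}+\frac1{n+2}\right].
 \label{Q}
\end{align}

The second contribution, $\delta'$, comes from the hexagon and the cube. Their
terms in the equation for $D_\chi$, and their terms proportional to $r_\chi$ in
the equation for $D_\phi$, change $\delta$ only at order $1/N^3$. We are left
with the self-energy $\Pi$ of $\phi$ in which one internal $\phi$ line is
perturbed. Differentiating Eq.~(\ref{vac}) twice with respect to $D_\phi$ gives
three diagrams:
\begin{itemize}
\item[(a)] the hexagon with $14$ perturbed and $25$ opened, of weight $2N$;
\item[(b)] the cube with $11'$ perturbed and $22'$ opened, of weight $4N^2$;
\item[(c)] the cube with $11'$ perturbed and $33'$ opened, of weight $2N^2$.
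\end{itemize}
Leading-order propagators suffice in them. With the loop measure
$\int_k=\int d^dk/\pi^h$ and $D_\chi=1/k^2$, the one-loop bubble is
$\Pi_0(p^2)^n$ and $D_\phi=\xi(p^2)^{-n}$, where
\begin{equation}
 \Pi_0=\frac{\Gamma(n+1)^2\Gamma(-n)}{\Gamma(2n+2)},\qquad
 \xi=-\frac1{N\Pi_0}=\frac{\gamma_1\Gamma(n+3)}{nN}.
\end{equation}
By Eq.~(\ref{deltadef}), the perturbation of $D_\phi^{-1}$ has the form
$\tau(q^2)^{1+\delta}=\tau q^2(1+\delta\ln q^2+\cdots)$. The perturbed line is
therefore $-\tau\xi^2(p^2)^{1-2n}$, and $\delta'$ is read off from the term
$q^2\ln q^2$ in $-\Pi(q)$.

For generic $d$ the three diagrams have no logarithmic subdivergences. A vertex
subdiagram would be the vacuum diagram with one vertex removed, so it would
contain the perturbed line or the opened line. A subdiagram containing the
perturbed line has integer degree only if all its legs are $\phi$ legs. Two such
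legs are excluded by irreducibility, three by the U(1) symmetry, and four or more
give convergence. Each diagram, stripped of its weight and of the factors $\xi$
and $-\tau$, thus contains a single logarithm
$I\,q^2\ln(\Lambda^2/q^2)/\Gamma(h)$, with $\Lambda$ a cutoff. It follows that
\begin{equation}
 \delta'=-\frac{\xi^2}{\Gamma(h)}
 \left[2N\xi I_a+2N^2\xi^2(2I_b+I_c)\right]. \label{dprime}
\end{equation}

In Appendix B we show that
\begin{equation}
 I_a=-\frac{\Pi_0\,A}{h\,\Gamma(n+1)},\qquad
 I_b=\frac{(2n+1)\Pi_0^2\,B}{4h\,\Gamma(n+1)},\qquad
 I_c=\frac{(2n+1)\Pi_0^2\,C}{4h\,\Gamma(n+1)}, \label{Iabc}
\end{equation}
where
\begin{align}
 A&=\frac{n^2+1}2\left(3nR+\frac{2n+1}n\right)-\frac{(2n+1)(3n-1)(n-3)}2,
 \label{A}\\
 B&=\frac{4(1-2n)}{2-n}B_0+\frac{2n(n-3)(2n+1)}{2-n}
 \left[2n\Psi-\frac{8n^3-24n^2+17n-3}{(1-n)(2n-1)}\right],\label{B}\\
 C&=\frac{4(1-2n)}{2-n}C_0+\frac{4n(n-3)}{(2-n)^2}
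 \bigg[6n\Psi+4(1-n^2)(2n-1)G\nonumber\\
 &\hspace{13em}-\frac{4n^4-22n^3+18n^2-11n+5}{(1-n)(2n-1)}\bigg],\label{C}\\
 B_0&=\frac1{1-n}\left[n(6R-\Omega)+(4n^2-3)\Psi+\frac{3(1-4n^2)}{2n}\right],
 \label{B0}\\
 C_0&=-\frac{2n\,\Omega}{1-n}-\frac{8n\,G}{(1-n)^2}
 +\frac{1-n+2n^2}{(1-n)^2}\left(\frac1n-2\Psi\right).\label{C0}
\end{align}
Inserting $\delta=L\gamma(1+Q\gamma)+\delta'$ and Eq.~(\ref{kap}) into
Eq.~(\ref{deltadef}), we obtain our main result,
\begin{align}
 \omega_2={}&(L-2)\gamma_2+\gamma_1^2LQ\nonumber\\
 &+\frac{2(n+1)(n+2)}{n^2}\,\gamma_1^2
 \left[\frac{n+2}n\bigl(1+4(2n+1)(1-n)\bigr)-A-\frac{2n+1}4(2B+C)\right].
 \label{omega2}
\end{align}

\subsection{The composite model in the next-to-next-to-leading order}

For $0<\ep<1/2$, Eq.~(\ref{gexact}) now gives
\begin{equation}
 g^2=\frac{6(4\pi)^3\ep}{N+2}\exp\left[
 -\frac1N\int_0^\ep\frac{\omega_1(x)}{x^2}dx
 +\frac1{N^2}\int_0^\ep\left(\frac{\omega_1(x)^2}{x^3}
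 -\frac{\omega_2(x)}{x^2}\right)dx+O(N^{-3})\right], \label{gNNLO}
\end{equation}
where $\omega_{1,2}(x)$ are Eqs.~(\ref{omega1}) and (\ref{omega2}) at $n=1-x$.
The $\beta$ function of the elementary model follows from the identity
$Kf'(K)=\omega(f(K))$. To all loop orders,
\begin{equation}
 f_1(K)=2K+K\int_0^K\frac{\omega_1(x)}{x^2}dx,\qquad
 f_2(K)=K\int_0^K\frac{\omega_2(x)+\omega_1'(x)f_1(x)}{x^2}dx . \label{f12}
\end{equation}

We compare these formulas with perturbation theory. The poles of
Eqs.~(\ref{B})--(\ref{C0}) at $n=1$ cancel, and with $\zeta_k=\zeta(k)$ we find
\begin{align}
 B_0&=(4+40\zeta_3-40\zeta_5)\ep^2+\cdots,\qquad
 C_0=40(\zeta_3-\zeta_5)\ep^2+\cdots,\nonumber\\
 A&=6+(6\zeta_3-12)\ep+(9\zeta_4-12\zeta_3-\tfrac12)\ep^2+\cdots,\nonumber\\
 2B+C&=144\ep-(440+96\zeta_3-480\zeta_5)\ep^2+\cdots,\nonumber\\
 \omega_2&=-\tfrac{31}3\ep^2-\left(\tfrac{13469}{18}+72\zeta_3\right)\ep^3
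 +\left(\tfrac{180248}{27}+1188\zeta_3-108\zeta_4-4320\zeta_5\right)\ep^4+\cdots.
\end{align}
Carrying the expansion one order further and using Eq.~(\ref{f12}), we get
\begin{align}
 f_1={}&2K-\tfrac{22}3K^2+\tfrac{193}{18}K^3-\tfrac{793}{162}K^4
 +\left(\tfrac{637}{1296}-\tfrac{11}3\zeta_3\right)K^5+\cdots,\\
 f_2={}&-\tfrac{119}3K^2-\left(\tfrac{9217}{36}+36\zeta_3\right)K^3
 +\left(\tfrac{17788}9+396\zeta_3-36\zeta_4-1440\zeta_5\right)K^4\nonumber\\
 &-\left(\tfrac{17274029}{3888}+\tfrac{5761}6\zeta_3-\tfrac{891}2\zeta_4
 -7704\zeta_5+2700\zeta_6+648\zeta_3^2\right)K^5+\cdots. \label{f2series}
\end{align}
The coupling is $K_*=\ep-f_1/N+(f_1f_1'-f_2)/N^2+\cdots$, with the functions
evaluated at $\ep$, and
\begin{equation}
 f_1f_1'-f_2=4\ep-\tfrac{13}3\ep^2+\left(\tfrac{16177}{36}+36\zeta_3\right)\ep^3
 -\left(\tfrac{195902}{81}+396\zeta_3-36\zeta_4-1440\zeta_5\right)\ep^4+\cdots.
\end{equation}
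This agrees term by term with the four-loop fixed point in Eq.~(44) of
Ref.~\cite{GMMS}, where $g_1^{*2}=-6K_*/N$ in our notation.\footnote{As we read
it, the $u^5$ term in Eq.~(6c) of that paper needs an overall factor 4 to be
consistent with its Eq.~(44). With that factor its two leading powers of $N$ also
agree with our result.} No perturbative coefficient beyond one loop was used as
input. We have not compared the $K^5$ terms with the calculations of
Ref.~\cite{five}.

The closed form also determines the behavior at high loop order. In the disc
$|\ep|<1$ the ingredients of Eq.~(\ref{omega2}) are singular only at $\ep=0$,
where the singularity is removable, and at $\ep=1/2$, which is $d=5$. There $LQ$
is regular, while $B\simeq\frac{10}3(2n-1)^{-1}$ and
$C\simeq\frac{20}3(2n-1)^{-1}$. Hence
\begin{equation}
 \omega_2\simeq-\frac{200\,\gamma_1^2}{1-2\ep},\qquad
 \gamma_1\big|_{d=5}=\frac{16}{15\pi^2}. \label{pole}
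\end{equation}
By Eq.~(\ref{f12}), the coefficient of $K^\ell$ in $f_2$ is asymptotic to
\begin{equation}
 -\frac{2048}{9\pi^4}\,\frac{2^\ell}{\ell}\qquad(\ell\to\infty).
\end{equation}
The loop series of $f_2$ has radius of convergence $1/2$, whereas that of $f_1$
has radius $5/2$.

\subsection{Five dimensions}

Manashov and Shumilov \cite{MS} explained a similar pole at $d=3$ in a fermionic
model by operator mixing. Poles at $d=3$ in the present model are discussed in
Ref.~\cite{GMMS}. We apply their idea to Eq.~(\ref{pole}).

Let $S=\sum_i|\chi^i|^2$. At $N=\infty$ the operator $S^2$ has dimension $2d-4$,
so at $d=5$ it is degenerate with $|\partial\phi|^2$. The only other
O$(2N)\times$U(1) singlets of this dimension are total derivatives and
$|\chi^1\chi^2|^2$, which vanishes by the field equation of $\phi$. We add
$\tau_1|\partial\phi|^2+\tau_2S^2$ to the Lagrangian and work exactly at $d=5$.

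The diagonal anomalous dimension of $|\partial\phi|^2$ is $2(L-2)\gamma=-4\gamma$.
In a diagram that maps $S^2$ to itself, both open $\chi$ lines carry an even
number of $\phi$ vertices. If both numbers are nonzero, the diagram is
$O(1/N^2)$. At order $1/N$ one factor $S$ is therefore a spectator, and the
anomalous dimension is twice that of $S$. The latter is
$4\gamma(h-1)(2h-1)/(2-h)$ (Eqs.~(52) and (53) of Ref.~\cite{GMMS}). The second
diagonal entry is thus $-96\gamma$.

In a constant $\chi$ background the $\phi$ loop gives the potential
$\int_p\ln(D_\phi^{-1}+\tau_1p^2-S/p^2)$. Its term of order $\tau_1S^2$ yields
\begin{equation}
 \delta\tau_2=\xi^3\tau_1\ln\Lambda^2/\Gamma(h).
\end{equation}
For the opposite mixing, each factor $S$ closes into a triangle with two $\phi$
legs, and one $\phi$ line joins the two triangles. The coefficient of
$|\phi(q)|^2$ is $8N^2\xi\tau_2\int_kY_1^2/|k|$. At $d=5$, Eq.~(\ref{Theta}) below
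gives $Y_1=-4\Pi_0/(|q|+|k|+|k+q|)$. The angular average of $Y_1^2$ contains
$2\Pi_0^2q^2/k^4$. Half of this is the square of the term of $Y_1$ proportional to
$|q|$. That half is a product of two soft bubbles and renormalizes
$|\chi^1\chi^2|^2$. The other half gives
\begin{equation}
 \delta\tau_1=8\xi^{-1}\tau_2\ln\Lambda^2/\Gamma(h).
\end{equation}
An anomalous dimension is $-2$ times the coefficient of $\ln\Lambda^2$. The
product of the off-diagonal entries is therefore
$32\xi^2/\Gamma(h)^2=800\gamma^2$.

Slightly above five dimensions this mixing shifts the dimension of
$|\partial\phi|^2$ by $-800\gamma^2/(2d-10)$. That is exactly the pole of
$2\omega_2/N^2$ in Eq.~(\ref{pole}), which checks Eq.~(\ref{omega2}) far from
$d=6$. At $d=5$ the anomalous dimensions $x\gamma$ obey $(x+4)(x+96)=800$, so that
$x=4$ or $x=-104$. The two scaling dimensions are
\begin{equation}
 \Delta_+=6+\frac{64}{15\pi^2N}+O(N^{-2}),\qquad
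 \Delta_-=6-\frac{1664}{15\pi^2N}+O(N^{-2}). \label{five}
\end{equation}
The level that is continuously connected to $|\partial\phi|^2$ at $d>5$ is the
lower one. Its $1/N$ correction is 26 times the value obtained by setting
$\ep=1/2$ in Eq.~(\ref{omega1}).

\section{Conclusion}

The compositeness condition fixes the coupling constant through the slope of the
$\beta$ function, and we have obtained this slope in closed form at order
$1/N^2$. Equation (\ref{gNNLO}) extends the result of Ref.~\cite{AH} by one order
in $1/N$ and from the lowest order in $\ep$ to all orders. At this order in $1/N$,
Eq.~(\ref{f12}) extends the four-loop $\beta$ function of Ref.~\cite{GMMS} to
every loop order.

The expansion of the composite coupling is not uniform as $d\to5$. There the
kinetic operator of the composite mixes with a four-scalar operator of the
constituents, and the dimensions are those of Eq.~(\ref{five}). The real O$(N)$
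cubic model \cite{FGK} has two couplings and further diagrams, and we have not
treated it.

\appendix

\section{Triangle integrals}

Take three points $a,b,c$, with $u=(a-c)^2$, $v=(b-c)^2$, $t=(a-b)^2$, and define
\begin{equation}
 Y_k=\int_x\frac1{(x-a)^2(x-b)^2[(x-c)^2]^k},\qquad Y_1=(2n+1)\Pi_0\,T .
\end{equation}
We use the abbreviations
\begin{equation}
 \sigma=u+v-t,\quad (w_1,w_2,w_3)=(u^n,v^n,t^n),\quad W=w_1+w_2-w_3,\quad
 E=n\sigma T+W .
\end{equation}
Integration by parts \cite{CT} with the vector $x-a$ gives
$2nY_1+uY_2+tY_2'=-2(2n+1)\Pi_0v^{n-1}$, where $Y_2'$ has the line at $b$ squared.
We solve this relation and its two permutations, and then the same three
relations applied to $Y_2$. The result is
\begin{equation}
 Y_2=-(2n+1)\Pi_0\frac{E}{uv},\qquad
 Y_3=\frac{(2n+1)\Pi_0}{uv}\left[\frac{(n-1)\sigma E}{2uv}+nH\right],\qquad
 H=T+\frac{w_1}u+\frac{w_2}v. \label{Y23}
\end{equation}

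Let $\theta_1,\theta_2,\theta_3$ be the angles opposite to the sides
$\sqrt u,\sqrt v,\sqrt t$, and put $s_i=\sin\theta_i$, $c_i=\cot\theta_i$. We scale
the triangle so that $(u,v,t)=(s_1^2,s_2^2,s_3^2)$. We write
$\partial_i=\partial/\partial\theta_i$ for $i=1,2$, with
$\theta_3=\pi-\theta_1-\theta_2$. The operators $\cD_i=s_1s_2s_3\partial_i$ are
\begin{equation}
 \cD_1=(v+t-u)u\partial_u-\sigma t\partial_t,\qquad
 \cD_2=(u+t-v)v\partial_v-\sigma t\partial_t,\qquad \cD\equiv\cD_1-\cD_2 .
\end{equation}
Applying $(a-c)\cdot\partial_a$ to $Y_1$, and using Eq.~(\ref{Y23}) and
homogeneity, we find $\cD T=(u-v)T+w_1-w_2$. Hence $\Theta=s_1s_2s_3T$ obeys
$\partial_i\Theta=w_i-w_3$. For $n>0$ it vanishes when an angle vanishes, so that
\begin{equation}
 \Theta=\left(\int_0^{\theta_1}+\int_0^{\theta_2}-\int_0^{\theta_1+\theta_2}\right)
 \sin^{2n}\theta\,d\theta . \label{Theta}
\end{equation}
This is a form of the known angular representation of the triangle \cite{Dav}.
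From $E=2nc_3\Theta+W$ we obtain
\begin{equation}
 \cD_1E=2nv(uT+w_1),\qquad \cD_2E=2nu(vT+w_2). \label{DE}
\end{equation}

We define the average over shapes by
\begin{equation}
 \av X=\frac{4\Gamma(n+1)}{\sqrt\pi\,\Gamma(n+\frac12)}
 \int_{\theta_i>0}\frac{d\theta_1d\theta_2}{s_1s_2s_3}\,X .
\end{equation}
If $X(u,v,t)$ is homogeneous of degree $-2h$, a change of variables gives
\begin{equation}
 \int_cX\big|_{t=1}=\frac{\av{(uvt)^hX}}{(2n+1)\Gamma(n+1)} . \label{measure}
\end{equation}
The right-hand side is symmetric in the three sides. Put
$m=u^{b_1}v^{b_2}t^{b_3}$, $y(b)=\Gamma(b)/\Gamma(n+2-b)$ and
$\Phi_i=\Gamma(n+1)\,y(b_i+n)\,y(b_j)\,y(b_k)$, where $i,j,k$ are distinct. The
one-loop integral is
\begin{equation}
 \av m=(2n+1)\Gamma(n+1)\,y(b_1)y(b_2)y(b_3),\qquad \textstyle\sum b_i=n+2.
 \label{m0}
\end{equation}
For $\sum b_i=3$, the triangle rule \cite{CT} for the two-loop integral reads
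\[
 (2n+1)(1-b_3)\av{Tm}
 =\av{m\left[(h-b_1)\frac{w_3-w_2}u+(h-b_2)\frac{w_3-w_1}v\right]} .
\]
Together with Eq.~(\ref{m0}) it gives
\begin{equation}
 \av{Tm}=\sum_i\frac{\Phi_i}{(b_j-1)(b_k-1)},\qquad \textstyle\sum b_i=3.
 \label{m1}
\end{equation}
For $\sum b_i=2$ we write $e(b_1,b_2)=e(b_2,b_1)=\av{Em}$. Equations (\ref{m0}) and
(\ref{m1}) combine to
\begin{equation}
 e(b_1,b_2)=\Phi_1\left[2n+1+\frac{n(n+b_1)(2b_2-1)}{(b_2-1)(b_3-1)}\right]
 +(1\leftrightarrow2)
 -\Phi_3\left[1+\frac{n(n+b_3)}{(b_1-1)(b_2-1)}\right]. \label{m2}
\end{equation}
When single terms are singular, we shift the $b_i$ at fixed sum and take the limit
of the total. The expansions needed are those of
\[
 {\cal F}(x)=\frac{\Gamma(1+2n+x)\Gamma(1-n)\Gamma(1-x)\Gamma(1+n)}
 {\Gamma(1+2n)\Gamma(1-n-x)\Gamma(1+n+x)}=1+\Psi x+\tfrac12\Omega x^2+\cdots
\]
and of $\Gamma(n+1)^2y(1+x)y(1-x)=1-Rx^2+\cdots$. Equation (\ref{m2}) then yields
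\begin{align}
 e(1,0)&=3nR+\frac{2n+1}n,\qquad e(0,0)=\frac{2(1-n)(2n+1)}n,\nonumber\\
 \lim_{x\to0}\,[e(2,x-1)-e(0,x-1)]&=\frac{(2n+1)(1-n)(n-2)}{n(n+1)}\equiv e_*,
 \nonumber\\
 e(1-n,0)&=2\Psi+4G+\frac{1-2n}n,\nonumber\\
 e(1-n,n-1)&=\frac{2(1-n)(2n+1)}{(2n-1)(2-n)},\nonumber\\
 (1-n)\,e(1-n,n)&=(1-2n)\Psi-\frac{2G}n+1+\frac5{2n},\nonumber\\
 (1-n)(2-n)\,e(2-n,n-1)&=n(2n-3)\Psi-2(2n-1)G-2n^2+n-\frac52+\frac1{2n-1},
 \nonumber\\
 e(n+1,0)&=\frac{2n+1}n,\qquad e(n-1,2)=\frac{2n+1}{(2n-1)(2-n)},\label{table}\\
 (1-n)\,e(n,0)&=-\Psi+\frac{2(1-2n^2)}nG-2n-\frac1{2n},\nonumber\\
 (1-n)(2-n)\,e(n-1,1)&=-n\Psi+(4n^2-4n-2)G+2n+\frac12+\frac1{2n-1},\nonumber\\
 (2-n)\,e(n-1,0)&=-2\Psi+\frac{4(2n-1)(n^2-n-1)}nG+2-2n-\frac1n+\frac2{2n-1},
 \nonumber\\
 (1-n-x)\,e(n+x,1-x)&=2G+\frac1x
 \left[\frac{2(n+x)(1-x)}{2n+x}{\cal F}(x)-1\right]+O(x^2).\nonumber
\end{align}

\section{Diagrams in the next-to-next-to-leading order}

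A line of index $\alpha$ means a factor $(x^2)^{-\alpha}$ or $(p^2)^{-\alpha}$.
Each $I$ is the coefficient of $q^2$ in the diagram with the perturbed line cut
and its momentum set to $p^2=1$, averaged over the direction of $q$. We integrate
by parts in a strip of $n$ where the boundary terms vanish, and continue the
result analytically.

\subsection{The hexagon}

In coordinate space, with the Fourier kernel $e^{2ipx}$, the $\chi$ lines have
index $h-1$ and the line $36$ has index 2. The coefficient of $q^2$ is obtained by
inserting $-(x_2-x_5)^2/h$. The Fourier transformations supply the factor
$\Gamma(n+1)^6\Gamma(3-n)/[\Gamma(n)\Gamma(2n-1)]$.

We join 1 and 4 by a line of index $5-h$. We also add a point $c$, joined to 2 and
5 by lines of index 3, and to 1 and 4 by lines of index $h-3$. The indices at
every point now add up to $d$. By conformal invariance we may fix any three points
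and send any one of them to infinity \cite{compl}. The original diagram has
$c=\infty$. We choose instead $x_1=\infty$, $x_3=a$, $x_5=b$. The integrations over
$x_6$, $x_2$ and $x_4$ then give, respectively,
\[
 \frac1{n\Gamma(n+1)\,t},\qquad
 \frac{P}{2n(n-1)\Gamma(n+1)\,u^2},\qquad
 \frac{2\Gamma(2n-1)\,(uv)^{2-n}\,t^{-n}\,Y_3}{\Gamma(3-n)\Gamma(n+1)^2\Gamma(n-1)},
\]
where $P=(n-1)(u+t)+v$. The first two are one-loop two-point integrals. The third
is a triangle with indices $(h-1,h-1,h-3)$. It turns into $Y_3$ when each Feynman
parameter is inverted and multiplied by the squared opposite side \cite{Dav}.
Including the factor $v^{-3}$ of the line $5c$ and using Eq.~(\ref{measure}), we
obtain Eq.~(\ref{Iabc}) with
\begin{equation}
 A=\av{utP\left[\frac{(n-1)\sigma E}{2uv}+nH\right]}.
\end{equation}
This converges for $1<n<2$. By Eq.~(\ref{DE}), $nH=\cD_1E/(2uv)+nv^{n-1}$.
Integration by parts and Eq.~(\ref{m0}) give
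\begin{equation}
 A=\frac{n^2+1}2e(1,0)+\frac{n^2-n-1}2e(0,0)+\frac{n^2-1}2e_*+(n+1)(2n+1),
\end{equation}
which is Eq.~(\ref{A}).

\subsection{The cube}

Diagrams (b) and (c) consist of two equal boxes joined by three $\phi$ lines. Let
$\alpha_1,\alpha_2$ be the momentum-space indices of the lines adjacent to the
external leg, and $\alpha_3$ that of the opposite line. They are $(2n-1,n,n)$ for
(b) and $(n,n,2n-1)$ for (c). Since there are no subdivergences, the logarithm
depends neither on the routing of $q$ nor on the line that is cut.

In dual coordinates each box has the four points $a$, $b$, $c\pm q/2$. The $\phi$
lines carry the momenta $c+q/2-a$, $c-q/2-b$ and $a-b$. The box is even in $q$. At
$q=0$ it equals $Y_2$, and its Laplacian in $q$ equals $-2(n+1)Y_3$. The averaged
coefficient of $q^2$ in the integrand is therefore
\begin{equation}
 \frac{u^{-\alpha_1}v^{-\alpha_2}t^{-\alpha_3}}{4h}
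 \left[-4(n+1)Y_2Y_3+Y_2^2\left(\frac{\alpha_1(\alpha_1-n-1)}u
 +\frac{\alpha_2(\alpha_2-n-1)}v-\frac{\alpha_1\alpha_2\sigma}{uv}\right)\right].
\end{equation}
We now take $1/2<n<1$. There $E=O(u^n)$ as $\theta_1\to0$, $E=O(v^n)$ as
$\theta_2\to0$, and $E$ is bounded as $\theta_3\to0$. All averages in this
subsection then converge, and the boundary terms vanish. Define the symmetric
function
\begin{equation}
 J(b_1,b_2)=\av{E^2u^{b_1}v^{b_2}t^{2-n-b_1-b_2}},\qquad
 B_0=J(-n,0),\qquad C_0=J(0,0).
\end{equation}
We insert Eq.~(\ref{Y23}), write $nH=\cD_2E/(2uv)+nu^{n-1}$, and integrate
$E\,\cD_2E$ by parts. This gives Eq.~(\ref{Iabc}) with
\begin{align}
 B={}&(2n-1)(n-1)B_0+(3n+1)J(1-n,-1)-(2n-1)J(-n,-1)+4n(n+1)e(0,0),\label{BJ}\\
 C={}&2(n+1)J(-1,0)-nJ(-1,-1)+4n(n+1)e(n-1,0).\label{CJ}
\end{align}

Equation (\ref{DE}) and $n\sigma T=E-W$ imply, for a function $U$,
\begin{align}
 \av{E^2\,\cD U}&=-4n\av{EU(vw_1-uw_2)},\label{R1}\\
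 \av{E^2[\cD_2(\sigma U)+4uvU]}&=4\av{EU\,u\,(vW-n\sigma w_2)}.\label{R2}
\end{align}
For $B$ we first use Eq.~(\ref{R1}) with $U=t^2u^{-n}/v$. We then add
Eq.~(\ref{R2}) with $U=tu^{-n}/v$ to Eq.~(\ref{R1}) with $U=t(2u-v)u^{-n}/(nv)$. The
two results are
\begin{align}
 (n+1)[J(1-n,-1)-B_0]+(1-n)J(-n,-1)&=-4n[e(0,0)-e(1-n,n-1)],\nonumber\\
 \frac{n+4}nJ(1-n,-1)+3B_0-J(-n,-1)&=4[(2-n)e(2-n,n-1)-n\,e(1-n,n)\nonumber\\
 &\qquad+n\,e(1-n,n-1)-e(1-n,0)].
\end{align}
Solving them and inserting Eq.~(\ref{table}) turns Eq.~(\ref{BJ}) into
Eq.~(\ref{B}).

For $C$ we use Eq.~(\ref{R1}) with $U=t^{1-n}u/v$ and with $U=t^{2-n}/v$, and
Eq.~(\ref{R2}) with $U=t^{2-n}/(uv)$. They give
\begin{gather}
 J(1,-1)=-2n[e(n+1,0)-e(n-1,2)],\nonumber\\
 J(1,-1)+J(-1,0)-C_0=-4n[e(n,0)-e(n-1,1)],\nonumber\\
 (2n-5)J(1,-1)+(2n+1)C_0+(9-4n)J(-1,0)-(2-n)J(-1,-1)\nonumber\\
 =4[(2-n)e(n,0)-n\,e(n-1,1)+n\,e(n-1,0)-e(0,0)].
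\end{gather}
These relations turn Eq.~(\ref{CJ}) into Eq.~(\ref{C}).

\subsection{The integrals $B_0$ and $C_0$}

These are the cube diagrams at $q=0$. They are of the kind that enters the
dimension of the squared auxiliary field \cite{BGK,GMMS}, and we derive them for
completeness. Equation (\ref{R1}) with $U=t^{1-n}\ln(u/v)$ gives
$C_0=-4n\,\partial_xe(n+x,1-x)|_{x=0}$. By Eq.~(\ref{table}) this is Eq.~(\ref{C0}).

For $B_0$ we take $0<n<1/2$ and write $\aw X=\av{s_1s_2s_3X}$. Then
$B_0=\aw{u^{-n}t(c_1+c_2)(2nc_3\Theta+W)^2}$. The coefficient of $\Theta^2$ is a
total derivative,
\begin{align*}
 u^{-n}tc_3^2(c_1+c_2)&=u^{-n}[(1-u)c_2+tc_3+(1-t-u)c_1]\\
 &=\frac{\partial_1(u^{1-n}c_1c_2)+\partial_2(u^{-n}\ln s_2)}{2(1-n)}
 -\frac{\partial_2(u^{-n}t)}2
 -(\partial_1-\partial_2)\left[\frac{u^{-n}(1-t)}{2n}+\frac{u^{1-n}}{2(1-n)}\right].
\end{align*}
We integrate it by parts with $\partial_i\Theta=w_i-w_3$. In the terms containing
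$\Theta w_3$ we exchange the labels 2 and 3. In those containing $\Theta w_1$ we
symmetrize over all labels, using $c_2(uc_1+tc_3)=u+t-1$ and
$c_1c_2+c_2c_3+c_3c_1=1$. With $\rho=(v/u)^n$ we arrive at
\begin{equation}
 B_0=\aw{\Theta\left(\frac{2n^2}{1-n}+4nt\right)}+4n\aw{\Theta\rho V}
 -\frac{2n}{1-n}\aw{\Theta\rho\left(\frac{u+t-v}t+n\ln\frac vt\right)}
 +\av{t^2u^{-n}W^2}, \label{B0lin}
\end{equation}
where $V=(n+1)(t-v)+tc_3(c_1+c_2)-vc_1c_2$. The second term is reduced by
\[
 \rho V=\partial_2(\rho s_1s_2s_3)
 +\partial_1\left[\frac{n\rho uc_1}{2(1-n)}+\frac{\rho vc_2}{2n}\right]
 -\frac{(\partial_1-\partial_2)(\rho tc_3)}{2n}-\frac{n(1-2n)}{2(1-n)}\rho,
\]
and $\aw{\Theta t}$ is reduced by $2t-1=\partial_2(tc_3)$. Since
$2s_1s_2s_3c_3=\sigma$ and $4uvt=4uv-\sigma^2$, and likewise for permuted labels,
every remaining average is of the form (\ref{m0}) or (\ref{m1}). Their values are
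\begin{gather*}
 \aw\Theta=3R,\qquad \aw{\Theta t}=\frac32R-\frac{n(2n+1)}{2(n+1)^2},\qquad
 \aw{\Theta\rho}=\frac\Psi n+\frac{1-G}{n^2},\\
 \aw{\Theta\rho\ln\frac vt}=\frac\Omega{2n}+\frac{G-1}{n^3},\qquad
 \aw{\Theta\rho\,\frac{u+t-v}t}=\frac\Psi{n(n+1)}+\frac{(2n-1)(G-1)}{n^2},\\
 \aw{(w_3-w_2)\rho s_1s_2s_3}=\left(n+\frac32\right)\left(G-\frac1{1-n^2}\right),
 \qquad \aw{(w_3-w_1)\rho uc_1}=(2n+1)\left(G-\frac1{n+1}\right),\\
 \aw{(w_3-w_1)\rho vc_2}=G-\frac{2n+1}{(n+1)^2},\qquad
 \aw{(w_2-w_1)\rho tc_3}=\frac{2n^2}{1-n^2},\\
 \av{t^2u^{-n}W^2}=\frac{2n+1}{n+1}\left(\frac2n+\frac4{n+1}-3-\Psi\right)
 -\frac1{n+1}-\frac1{2n(1-n)}.
\end{gather*}
In Eq.~(\ref{B0lin}) the terms with $G$ cancel, and the rest is Eq.~(\ref{B0}).

As a check, at $n=1/2$ we have
$E=2\sin\frac{\theta_1}2\sin\frac{\theta_2}2/\cos\frac{\theta_3}2$. Elementary
integration then gives $B_0=\frac83\pi^2-24$ and $C_0=8-\frac23\pi^2$, in agreement
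with Eqs.~(\ref{B0}) and (\ref{C0}).

\begin{thebibliography}{99}

\bibitem{NJL} Y.~Nambu and G.~Jona-Lasinio, Phys.\ Rev.\ {\bf 122}, 345 (1961).

\bibitem{CC} A.~Salam, Nuovo Cim.\ {\bf 25}, 224 (1962);
S.~Weinberg, Phys.\ Rev.\ {\bf 130}, 776 (1963);
T.~Eguchi, Phys.\ Rev.\ D {\bf 14}, 2755 (1976).

\bibitem{AH} K.~Akama and T.~Hattori, {\it Scalar-composite model in $6-2\ep$
dimensions}, hep-th/0608079.

\bibitem{Scale} K.~Akama and T.~Hattori, Phys.\ Rev.\ Lett.\ {\bf 93}, 211602
(2004), hep-th/0411027. See also J.~Zinn-Justin, Nucl.\ Phys.\ B {\bf 367}, 105
(1991).

\bibitem{PRV} A.~Pelissetto, P.~Rossi and E.~Vicari, Nucl.\ Phys.\ B {\bf 607},
605 (2001), hep-th/0104024.

\bibitem{GS} J.~A.~Gracey and R.~M.~Simms, {\it Six dimensional
Landau-Ginzburg-Wilson theory}, arXiv:1701.03618.

\bibitem{FGK} L.~Fei, S.~Giombi and I.~R.~Klebanov, {\it Critical O$(N)$ models in
$6-\epsilon$ dimensions}, arXiv:1404.1094.

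\bibitem{GMMS} J.~A.~Gracey, A.~N.~Manashov, S.-O.~Moch and L.~A.~Shumilov,
{\it Complex cubic model at order $1/N^3$}, arXiv:2612.07420.

\bibitem{five} M.~Kompaniets and A.~Pikelner, arXiv:2101.10018;
M.~Borinsky, J.~A.~Gracey, M.~V.~Kompaniets and O.~Schnetz, Phys.\ Rev.\ D
{\bf 103}, 116024 (2021); O.~Schnetz, arXiv:2505.15485.

\bibitem{BGK} D.~J.~Broadhurst, J.~A.~Gracey and D.~Kreimer, Z.\ Phys.\ C
{\bf 75}, 559 (1997), hep-th/9607174.

\bibitem{Yuk} P.~M.~Ferreira and J.~A.~Gracey, hep-th/9712138;
A.~N.~Manashov and M.~Strohmaier, Eur.\ Phys.\ J.\ C {\bf 78}, 454 (2018).

\bibitem{MS} A.~N.~Manashov and L.~A.~Shumilov, {\it Correction exponents in the
chiral Heisenberg model at $1/N^2$: singular contributions and operator mixing},
arXiv:2603.21989.

\bibitem{VPH} A.~N.~Vasil'ev, Yu.~M.~Pis'mak and J.~R.~Honkonen, Teor.\ Mat.\ Fiz.\
{\bf 46}, 157 (1981); {\bf 47}, 291 (1981).

\bibitem{CT} K.~G.~Chetyrkin and F.~V.~Tkachov, Nucl.\ Phys.\ B {\bf 192}, 159
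(1981).

\bibitem{Dav} A.~I.~Davydychev and J.~B.~Tausk, Phys.\ Rev.\ D {\bf 53}, 7381
(1996), hep-ph/9504431; A.~I.~Davydychev, Phys.\ Rev.\ D {\bf 61}, 087701 (2000).

\bibitem{compl} D.~J.~Broadhurst, Z.\ Phys.\ C {\bf 32}, 249 (1986);
O.~Schnetz, Commun.\ Number Theory Phys.\ {\bf 4}, 1 (2010).

\end{thebibliography}
\end{document}
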